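\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\bN}{\underline{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large A short proof of the spectral analogues of Erd\H{o}s' and Moon--Moser's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Ning determined the non-Hamiltonian and non-traceable graphs of order $n$ and minimum degree at least $k$ with the largest spectral radius, provided that $n$ exceeds a quadratic function of $k$. We give a short proof of their theorem, valid for all $n\geq 6k+3$. The proof uses the Perron vector of one of Chv\'atal's degree-maximal graphs as a test vector, and then the convexity of one rational function. It needs no stability theorem, no Kelmans operation and no bound on the spectral radius in terms of the edge number. The same argument applies to the signless Laplacian and to balanced bipartite graphs.
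\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of a vertex $v$, and $\delta(G)$ for the minimum degree. The symbols $+$ and $\vee$ stand for disjoint union and join. Let $A(G)$ be the adjacency matrix, $D(G)$ the diagonal matrix of degrees, and $Q(G)=A(G)+D(G)$. The largest eigenvalues of $A(G)$ and $Q(G)$ are the \emph{spectral radius} $\rho(G)$ and the \emph{signless Laplacian spectral radius} $q(G)$. We call a graph \emph{Hamiltonian} if it has a spanning cycle, and \emph{traceable} if it has a spanning path.

\subsection{Hamiltonicity and traceability of graphs}

Put
$$N_n^k=K_k\vee(K_{n-2k}+kK_1)\quad\mbox{and}\quad \bN_n^k=K_k\vee(K_{n-2k-1}+(k+1)K_1),$$
where $1\leq k\leq(n-1)/2$ and $0\leq k\leq(n-2)/2$, respectively. Both graphs have minimum degree $k$. Counting the components left by deleting $K_k$ shows that the first is non-Hamiltonian and the second is non-traceable.

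Erd\H{o}s \cite{E} proved that, among non-Hamiltonian graphs of order $n$ with $\delta\geq k$, the edge number is maximized by $N_n^k$ or by $N_n^{\lfloor(n-1)/2\rfloor}$. Following work of Fiedler and Nikiforov \cite{FN}, Li and Ning obtained a spectral counterpart.

\begin{theorem}[Li and Ning {\cite[Theorem 1.5]{LN}}]\label{ThLN}
Let $G$ be a graph of order $n$ with $\delta(G)\geq k$.\\
(1) If $k\geq0$, $n\geq\max\{6k+10,(k^2+7k+8)/2\}$ and $\rho(G)\geq\rho(\bN_n^k)$, then $G$ is traceable or $G=\bN_n^k$.\\
(2) If $k\geq1$, $n\geq\max\{6k+5,(k^2+6k+4)/2\}$ and $\rho(G)\geq\rho(N_n^k)$, then $G$ is Hamiltonian or $G=N_n^k$.
\end{theorem}

Their proof converts the spectral hypothesis into an edge count by an inequality of Nikiforov \cite{N}. It then applies a stability version of Erd\H{o}s' theorem, and removes a second candidate graph by Kelmans operations. A similar stability theorem is due to F\"uredi, Kostochka and Luo \cite{FKL}.

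Recently Liu, Ning and Wang \cite{LNW} found a route that avoids stability. Starting from P\'osa's degree condition, they apply two iterative procedures built from Kelmans operations. They show, for a wide class of parameters including $\rho$ and $q$, that every extremal graph is some $N_n^s$ (respectively $\bN_n^s$) with $s\geq k$. Their answer is expressed as a maximum over all these $s$, so a further comparison is needed to reach Theorem \ref{ThLN}.

Our aim is a direct proof of Theorem \ref{ThLN}. It gives the following stronger statement.

\begin{theorem}\label{Thrho}
Let $G$ be a graph of order $n\geq6k+3$ with $\delta(G)\geq k$.\\
(1) If $k\geq0$ and $\rho(G)\geq\rho(\bN_n^k)$, then $G$ is traceable or $G=\bN_n^k$.\\
(2) If $k\geq1$ and $\rho(G)\geq\rho(N_n^k)$, then $G$ is Hamiltonian or $G=N_n^k$.
\end{theorem}

The idea is as follows. By a classical argument of Chv\'atal \cite{C}, the degrees of a non-Hamiltonian graph $G$ are bounded, vertex by vertex, by those of some $N_n^s$. Weight the vertices by the Perron vector $x$ of $N_n^s$. In $N_n^s$, every vertex is joined to the heaviest vertices available, so it cannot collect more weight in $G$. Thus $A(G)x\leq\rho(N_n^s)x$, which gives $\rho(G)\leq\rho(N_n^s)$. The choice of $s$ is then settled by convexity, as it is for the edge number in Erd\H{o}s' theorem. The complete proof consists of Lemmas \ref{LeDeg}, \ref{LeTest} and \ref{LeA} and the first proof in Section 3.

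The signless Laplacian can be treated in the same way.

\begin{theorem}\label{Thq}
Let $G$ be a graph of order $n$ with $\delta(G)\geq k$.\\
(1) If $k\geq0$, $n\geq7k+5$ and $q(G)\geq q(\bN_n^k)$, then $G$ is traceable or $G=\bN_n^k$.\\
(2) If $k\geq1$, $n\geq7k+1$ and $q(G)\geq q(N_n^k)$, then $G$ is Hamiltonian or $G=N_n^k$.
\end{theorem}

This contains \cite[Theorem 1.8]{LN}, which assumes $n\geq\max\{6k+10,(3k^2+9k+8)/2\}$ in (1) and $n\geq\max\{6k+5,(3k^2+5k+4)/2\}$ in (2). Indeed, the linear terms imply our bounds for $k\leq4$, and the quadratic terms do so for $k\geq5$.

For arbitrary $n$, convexity also reduces the list of candidates in \cite{LNW} to the two that appear in Erd\H{o}s' theorem.

\begin{theorem}\label{ThAll}
Let $\lambda\in\{\rho,q\}$, and let $G$ be a graph of order $n\geq3$ with $\delta(G)\geq k$.\\
(1) If $0\leq k\leq\ell=\lfloor(n-2)/2\rfloor$ and $\lambda(G)\geq\max\{\lambda(\bN_n^k),\lambda(\bN_n^\ell)\}$, then $G$ is traceable or $G\in\{\bN_n^k,\bN_n^\ell\}$.\\
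(2) If $1\leq k\leq\ell=\lfloor(n-1)/2\rfloor$ and $\lambda(G)\geq\max\{\lambda(N_n^k),\lambda(N_n^\ell)\}$, then $G$ is Hamiltonian or $G\in\{N_n^k,N_n^\ell\}$.
\end{theorem}

\subsection{Hamiltonicity of balanced bipartite graphs}

For $1\leq s\leq n/2$, split the partite sets of $K_{n,n}$ as $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ with $|X_1|=|Y_1|=s$. Let $B_n^s$ be the graph left after deleting all edges between $X_1$ and $Y_2$. These graphs are extremal in Moon and Moser's bipartite version \cite{MM} of Erd\H{o}s' theorem. The spectral analogue below was proved by Li and Ning \cite{LN} for $n\geq(k+1)^2$, and by Hu \cite{H} for $n\geq2k$ using Kelmans operations. Our test vector gives a short proof of it as well.

\begin{theorem}[Li and Ning \cite{LN}, Hu \cite{H}]\label{ThB}
Let $\lambda\in\{\rho,q\}$, and let $G$ be a spanning subgraph of $K_{n,n}$ with $\delta(G)\geq k\geq1$, where $n\geq2k$. If $\lambda(G)\geq\lambda(B_n^k)$, then $G$ is Hamiltonian or $G=B_n^k$.
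\end{theorem}

The separate results of \cite{LN} on complements and quasi-complements are not considered here.

\section{Preliminaries}

The only result we use without proof is the Perron--Frobenius theorem (see \cite{BH}). The first two lemmas go back to Chv\'atal \cite{C} and rest on Ore's argument \cite{O}. We include their standard proofs.

\subsection{A structural lemma for graphs}

To handle cycles and paths together, let $\eps=0$ for cycles and $\eps=1$ for paths. Call a graph \emph{bad} if it is non-Hamiltonian (when $\eps=0$) or non-traceable (when $\eps=1$). Fix $n\geq3$ and an integer $k\geq1-\eps$, and write throughout
$$m=\frac{n-1-\eps}{2},\qquad t=s+\eps.$$
The number $m$ need not be an integer. For an integer $s$ with $1-\eps\leq s\leq m$, let
$$H_s=K_s\vee(K_{n-s-t}+tK_1),$$
which is $N_n^s$ or $\bN_n^s$ according to $\eps$. Denote the vertex sets of its three pieces by $C$, $R$ and $I$, in this order. Their vertices have degrees $n-1$, $n-t-1$ and $s$, respectively.

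\begin{lemma}\label{LeDeg}
Let $G$ be a bad graph of order $n$ with $\delta(G)\geq k$. Then, for some integer $s$ with $k\leq s\leq m$, there is a copy of $H_s$ on $V(G)$ such that $d_G(v)\leq d_{H_s}(v)$ for all $v$.
\end{lemma}

\begin{proof}
Adding edges only raises degrees, so we may assume that $G$ is edge-maximal bad. It is not complete, and any two nonadjacent vertices $u,v$ satisfy
$$d(u)+d(v)\leq n-1-\eps.$$
Indeed, for $\eps=0$ there is a Hamilton path $u=v_1,\ldots,v_n=v$. No index $i$ has both $uv_{i+1}$ and $vv_i$ in $E(G)$, since these edges would give a Hamilton cycle. Hence $d(u)+d(v)\leq n-1$. For $\eps=1$, apply this to the edge-maximal non-Hamiltonian graph $G\vee K_1$.

Choose nonadjacent $u,v$ with the largest degree sum, say $s=d(u)\leq d(v)$. Then $k\leq s\leq m$. The vertex $v$ has $n-1-d(v)\geq t$ non-neighbors, each of degree at most $s$. The vertex $u$ and its non-neighbors are $n-s$ vertices, each of degree at most $d(v)\leq n-t-1$. So we may list the vertices by nondecreasing degree and place the first $t$ in $I$, the next $n-s-t$ in $R$, and the last $s$ in $C$.
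\end{proof}

\subsection{A structural lemma for balanced bipartite graphs}

\begin{lemma}\label{LeDegB}
Let $G$ be a non-Hamiltonian spanning subgraph of $K_{n,n}$ with $n\geq2$ and $\delta(G)\geq k\geq1$. Then, for some integer $s$ with $k\leq s\leq n/2$, there is a copy of $B_n^s$ in this $K_{n,n}$ such that $d_G(v)\leq d_{B_n^s}(v)$ for all $v$.
\end{lemma}

\begin{proof}
We may assume that $G$ is edge-maximal non-Hamiltonian in $K_{n,n}$. Choose nonadjacent $u\in X$ and $v\in Y$ with the largest degree sum, naming the sides so that $s=d(u)\leq d(v)$. There is a Hamilton path $u=v_1,\ldots,v_{2n}=v$, and no $i$ has both $uv_{2i}$ and $vv_{2i-1}$ in $E(G)$. Thus $d(v)\leq n-s$ and $k\leq s\leq n/2$. Let $X_1$ consist of $s$ non-neighbors of $v$ in $X$, and let $Y_2$ consist of the $n-s$ non-neighbors of $u$ in $Y$. By the choice of $u$ and $v$, the degrees are at most $s$ on $X_1$ and at most $n-s$ on $Y_2$.
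\end{proof}

\subsection{Spectral inequalities}

Bounding an eigenvalue by a positive test vector is the classical Collatz--Wielandt method. For related bounds in terms of degree sequences and row sums, see Liu and Weng \cite{LW} and Cheng and Weng \cite{CW}. We need the following form, in which $(M,\lambda)$ is either $(A,\rho)$ or $(Q,q)$.

\begin{lemma}\label{LeTest}
Let $G$ and $H$ be spanning subgraphs of a graph $K$, with $H$ connected and $d_G(v)\leq d_H(v)$ for all $v$. Suppose that the Perron vector $x>0$ of $M(H)$ satisfies
\begin{equation}\label{EqHeavy}
x_u>x_w\quad\mbox{whenever } vu\in E(H)\mbox{ and } vw\in E(K)\setminus E(H).
\end{equation}
Then $\lambda(G)\leq\lambda(H)$, with equality only if $G=H$.
\end{lemma}

\begin{proof}
By \eqref{EqHeavy}, among all subsets of $N_K(v)$ of size at most $d_H(v)$, the set $N_H(v)$ is the unique one of largest total weight. Hence $M(G)x\leq M(H)x=\lambda(H)x$, with equality in coordinate $v$ only if $N_G(v)=N_H(v)$. Let $y$ be a nonnegative eigenvector of $M(G)$ for $\lambda(G)$. Then
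$$\lambda(G)\,y^Tx=y^TM(G)x\leq\lambda(H)\,y^Tx,$$
and $y^Tx>0$. If equality holds, then $N_G(v)=N_H(v)$ on the support of $y$. This support is a union of components of $G$, and so also of $H$. It therefore contains every vertex, and $G=H$.
\end{proof}

We now apply this to $H_s$. For real $z>0$ and $s\geq0$ with $z(z+1)>st$, define
$$f(z,s)=n-t-1-z+\frac{s^2t}{z(z+1)-st}.$$
The function $f$ has the following property.

\medskip\noindent
(P) \emph{It remains defined when $z$ increases or $s\geq0$ decreases. It is strictly decreasing in $z$ and strictly convex in $s$.}
\medskip

\noindent
For the convexity, note that the fraction equals $\sum_{j\geq1}s\bigl(s(s+\eps)/(z^2+z)\bigr)^j$. This is a nonlinear power series in $s$ with nonnegative coefficients, and the rest of $f$ is affine in $s$.

\begin{lemma}\label{LeA}
Let $s$ be an integer with $1-\eps\leq s\leq m$.\\
(1) If $G$ is a graph on $V(H_s)$ with $d_G(v)\leq d_{H_s}(v)$ for all $v$, then $\rho(G)\leq\rho(H_s)$, with equality only if $G=H_s$.\\
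(2) $f(\rho(H_s),s)$ is defined and equals $0$.
\end{lemma}

\begin{proof}
If $s=0$, then $G\subseteq H_0=K_{n-1}+K_1$ and $\rho(H_0)=n-2$, so both parts are clear. Let $s\geq1$ and $\rho=\rho(H_s)$. By symmetry, the Perron vector is constant on each of $C,R,I$, say with values $1,b,c$. Let $T=s+|R|b$ be the weight of the clique $C\cup R$. The eigenvalue equations are
\begin{equation}\label{EqA}
\rho+1=T+tc,\qquad(\rho+1)b=T,\qquad\rho c=s.
\end{equation}
Thus $b<1$. Also $\rho b=s+(|R|-1)b\geq\rho c$, so $c\leq b$, strictly if $|R|\geq2$. These inequalities give \eqref{EqHeavy} with $K=K_n$, and Lemma \ref{LeTest} proves (1).

Summing the first two equations of \eqref{EqA} over the vertices of $C\cup R$ gives $(\rho+1)T=(n-t)T+stc$, that is, $\rho=n-t-1+stc/T$. Substituting $c=s/\rho$ and $T=\rho+1-st/\rho>0$ proves (2).
\end{proof}

For the signless Laplacian, put $p=z-n+2$ and $c=s/(z-s)$. For $z>s\geq0$ with $p>tc$, define
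$$g(z,s)=2(n-t-1)-z+\frac{st(1+c)}{p-tc}=2(n-t-1)-z+\frac{stz}{p(z-s)-st}.$$
The first expression shows that $g$ also has property (P). Indeed, $p$ increases with $z$, while $c$ is nonincreasing in $z$ and increasing in $s$. Moreover, $c=\sum_{j\geq1}(s/z)^j$ and $1/(p-tc)=\sum_{j\geq0}(tc)^j/p^{j+1}$ are power series in $s$ with nonnegative coefficients.

\begin{lemma}\label{LeQ}
Lemma \ref{LeA} holds with $q$ and $g$ in place of $\rho$ and $f$.
\end{lemma}

\begin{proof}
The case $s=0$ is again clear, since $q(H_0)=2n-4$. Let $s\geq1$, $q=q(H_s)$ and $p=q-n+2$. Let the Perron vector of $Q(H_s)$ have values $1,b,c$ on $C,R,I$, and put $T=s+|R|b$. Then
$$p=T+tc,\qquad(p+t)b=T,\qquad(q-s)c=s.$$
Thus $q>s$, $p>tc$ and $b<1$. Since $n-t-1\geq s$, we have
$$(q-s)b\geq(q-n+t+1)b=s+(|R|-1)b\geq(q-s)c.$$
So $c\leq b$, strictly if $|R|\geq2$, and Lemma \ref{LeTest} proves (1).

Multiplying $T=s+(n-s-t)b$ by $p+t$ and rearranging gives
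$$(p+2t-n)T=s(p+t-T)=st(1+c).$$
As $p+2t-n=q-2(n-t-1)$ and $T=p-tc$, this is (2).
\end{proof}

\section{Proofs of the theorems}

\noindent\textbf{Proof of Theorem \ref{Thrho}.}

Let $G$ be bad, with $\rho(G)\geq z:=\rho(H_k)$. By Lemmas \ref{LeDeg} and \ref{LeA}(1), there is an integer $s$ with $k\leq s\leq m$ such that $\rho(G)\leq\rho(H_s)$, with equality only if $G=H_s$. It therefore suffices to show that $\rho(H_s)<z$ whenever $k<s\leq m$.

We have $m>3k$ by hypothesis, and $z\geq2m-k>m$ because $H_k$ contains a clique of order $n-k-\eps=2m-k+1$. Hence
$$(z-m)(z+1)\geq(m-k)(2m-k+1)=m(m+1)+m(m-3k)+k(k-1)>m(m+\eps).$$
So $f(z,m)$ is defined, and
$$f(z,m)=m-z+\frac{m^2(m+\eps)}{z(z+1)-m(m+\eps)}=z\cdot\frac{m(m+\eps)-(z-m)(z+1)}{z(z+1)-m(m+\eps)}<0.$$
Since $f(z,k)=0$, convexity gives $f(z,s)<0=f(\rho(H_s),s)$ for every integer $s$ with $k<s\leq m$. As $f$ decreases in its first variable, $\rho(H_s)<z$. \hfill$\Box$

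\bigskip\noindent\textbf{Proof of Theorem \ref{Thq}.}

Let $z=q(H_k)$. By the preceding argument, with Lemma \ref{LeQ} in place of Lemma \ref{LeA}, it suffices to show that $g(z,m)$ is defined and negative.

The hypothesis reads $2m\geq7k+3\eps$, so $7(m-k)\geq5m+3\eps$. The clique of order $2m-k+1$ gives $z\geq2(2m-k)$, so $p=z-n+2\geq z-2m\geq2(m-k)>0$. Hence
$$p(z-2m)\geq\frac{4}{49}(5m+3\eps)^2>2m(m+\eps).$$
It follows that $g(z,m)$ is defined, and
$$g(z,m)=2m-z+\frac{m(m+\eps)z}{p(z-m)-m(m+\eps)}=(z-m)\cdot\frac{2m(m+\eps)-p(z-2m)}{p(z-m)-m(m+\eps)}<0.$$
\hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{ThAll}.}

Here $\ell=\lfloor m\rfloor$. Let $h=f$ if $\lambda=\rho$, and $h=g$ if $\lambda=q$. Put $z=\max\{\lambda(H_k),\lambda(H_\ell)\}$. By (P) and Lemmas \ref{LeA} and \ref{LeQ}, $h(z,k)\leq0$ and $h(z,\ell)\leq0$. Strict convexity gives $h(z,s)<0$, and hence $\lambda(H_s)<z$, for $k<s<\ell$.

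If $G$ is bad and $\lambda(G)\geq z$, then the integer $s$ from Lemma \ref{LeDeg} satisfies $z\leq\lambda(G)\leq\lambda(H_s)$. So $s\in\{k,\ell\}$, equality holds, and $G=H_s$. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{ThB}.}

Let $1\leq s\leq n/2$, $r=n-s$ and $w=rs$. Denote the Perron entries of $B_n^s$ on $X_1,Y_1,X_2,Y_2$ by $a,b,c,d$. With $K=K_{n,n}$, condition \eqref{EqHeavy} says that $b>d$ and $c>a$. We check this, and at the same time compute the eigenvalues; the resulting formulas also appear in \cite{H}.

For $\rho=\rho(B_n^s)$, we have
$$\rho a=sb,\qquad\rho b=sa+rc,\qquad\rho c=sb+rd,\qquad\rho d=rc,$$
so $b>d$ and $c>a$. Eliminating $a$ and $d$ gives $(\rho^2-s^2)b=r\rho c$ and $(\rho^2-r^2)c=s\rho b$. Hence $\rho^2>r^2\geq w$ and $\rho^4-(n^2-w)\rho^2+w^2=0$, so that
$$2\rho^2=n^2-w+\sqrt{n^4-2n^2w-3w^2}.$$

For $q=q(B_n^s)$, we have
$$(q-s)a=sb,\quad(q-n)b=sa+rc,\quad(q-n)c=sb+rd,\quad(q-r)d=rc,$$
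so $q>n$, $b>d$ and $c>a$. Adding consecutive equations gives
\begin{gather*}
(q-2s)(a+b)=r(b+c),\qquad(q-2r)(c+d)=s(b+c),\\
(q-n)(b+c)=s(a+b)+r(c+d).
\end{gather*}
Thus $q-n=w/(q-2s)+w/(q-2r)$. Cancelling $q-n$ leaves $(q-2s)(q-2r)=2w$, and so
$$q=n+\sqrt{n^2-2w}.$$

Both formulas are strictly decreasing in $w$, and $w$ is strictly increasing in $s\leq n/2$. If $G$ is non-Hamiltonian, Lemmas \ref{LeDegB} and \ref{LeTest} now give $\lambda(G)\leq\lambda(B_n^s)\leq\lambda(B_n^k)$ for some $s\geq k$. Equality throughout forces $s=k$ and $G=B_n^k$. \hfill$\Box$

\end{document}
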